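# On the Regret of Thompson Sampling in Linear Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the frequentist behavior of Thompson sampling, run with the ordinary posterior, in linear bandits with finitely many arms. Earlier guarantees in this setting need either an inflated posterior or a prior with an atom at the true parameter. We show that, at every parameter and for a wide class of priors, the algorithm explores according to a $D$-optimal design. The design points are the suboptimal arms, projected away from the optimal arms and divided by their gaps. This gives the exact constant in the logarithmic regret whenever the design is unique, as it is for almost every problem.

In every problem, the sum of the squared gaps of the arms played is $(2m+o(1))\log T$, where $m$ is the codimension of the span of the optimal arms. With normal rewards, no consistent policy does better on this criterion. We also obtain logarithmic regret in generalized linear models and treat finitely many contexts. The likelihood may be misspecified. Expected regret is controlled by adapting the test-free moment argument of Ramamoorthi, Sriram and Martin (2015).

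## 1 Introduction

Let $\{x_a : a\in\mathcal A\}$ be a finite family of vectors spanning $\mathbb R^d$, called arms. Playing arm $a$ yields a reward whose mean is an increasing function of $\langle x_a,\theta_0\rangle$, where $\theta_0$ is unknown. In each round, Thompson sampling (Thompson, 1933) draws $\theta$ from the current posterior and plays an arm maximizing $\langle x_a,\theta\rangle$. We ask how much reward this rule loses over $T$ rounds when $\theta_0$ is fixed.

For independent arms the answer is well understood. With standard priors the rule attains the lower bound of Lai and Robbins (1985); see Kaufmann, Korda and Munos (2012), Korda, Kaufmann and Munos (2013), and Agrawal and Goyal (2017). Fan and Glynn (2022) and Han (2026) give precise asymptotics for the numbers of plays.

Much less is known for dependent arms. The bounds of Agrawal and Goyal (2013) and Abeille and Lazaric (2017) concern a posterior whose variance is inflated by a factor growing with $d$ and $T$. Hamidi and Bayati (2020) show that, without inflation, regret can be linear for a time exponential in $d$. Abeille, Janz and Pike-Burke (2025) avoid inflation for smooth, strongly convex action sets, which excludes finite ones. Gopalan, Mannor and Mansour (2014) obtain a high-probability logarithmic bound for finitely supported priors that charge the truth. Jaiswal et al. (2023) list as open the frequentist regret for finitely many dependent arms under general priors. Lattimore and Szepesvári (2017) identify the best constant available to any consistent policy, and argue that Thompson sampling can be far from it. The constant that Thompson sampling actually attains was not known.

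We build on the analysis of misspecified posteriors by Ramamoorthi, Sriram and Martin (2015). They replace the tests of Kleijn and van der Vaart (2006) by three steps.

- The undesirable part of the model is covered by convex cells.
- On each cell, a fractional moment of the likelihood ratio is shown to be exponentially small under the true distribution.
- The cells are combined by subadditivity of $y\mapsto y^\alpha$, under a prior-summability condition of the kind introduced by Walker (2004).

They bound the denominator of the posterior separately. Here that would cost a power of $T$, because some directions are observed about $T$ times and others only about $\log T$ times. We therefore compare each cell with a translate of itself lying near $\theta_0$. The translation is chosen so that each arm's factor in the likelihood ratio either cancels or has an exponentially small moment. This bounds a moment of the posterior odds, uniformly over all allocations of plays to arms (Proposition 2), and yields logarithmic expected regret (Theorem 1).

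For the normal likelihood we then show that the suboptimal plays asymptotically follow the algorithm of Wynn (1970) for computing a $D$-optimal design $\xi$. When $\xi$ is unique and the noise is $1$-sub-Gaussian, the expected regret is
$$\Big(2m\sum_a \frac{\xi_a}{\Delta_a}+o(1)\Big)\log T,$$
where $\Delta_a$ is the gap of the suboptimal arm $a$ (Theorem 2). It also follows that Thompson sampling is asymptotically optimal for *squared* regret (Corollary 1). Qu, Namkoong and Zeevi (2025) relate the algorithm to squared regret from a Bayesian point of view. All our results are asymptotic at a fixed $\theta_0$; we make no worst-case claims.

Section 2 contains the notation and the posterior bounds. Section 3 treats general exponential families, and Section 4 the normal likelihood. Examples are in Section 5 and contexts in Section 6. Some supporting proofs, and an example showing the role of the moment assumption, are placed in the appendices.

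## 2 Notations and preliminary results

### 2.1 Notations

The working model for arm $a$ is the density $f_\eta(y)=\exp\{\eta y-\psi(\eta)\}$ with $\eta=\langle x_a,\theta\rangle$. The function $\psi$ is finite, differentiable and strictly convex on $\mathbb R$.

The $n$th play of arm $a$ reveals $Y_{a,n}$. These variables are independent, and identically distributed for each $a$. Their law need not belong to the model, but we assume that, for some $\theta_0$,
$$\mu_a:=\mathsf E Y_{a,1}=\psi'(\eta_a),\qquad \eta_a:=\langle x_a,\theta_0\rangle .$$
Put $\Delta_a=\max_b\mu_b-\mu_a$, and let $O=\{a:\Delta_a=0\}$. Several arms may be optimal.

We use $v=\theta-\theta_0$ as the parameter and write $\pi(v)$ for the prior density. Let
$$S_{a,n}=\sum_{i\le n}(Y_{a,i}-\mu_a),\qquad \varphi_a(u)=\psi(\eta_a+u)-\psi(\eta_a)-u\psi'(\eta_a).$$
Each $\varphi_a$ is strictly convex, with $\varphi_a(0)=\varphi_a'(0)=0$. For a vector of counts $\mathbf n=(n_a)$, the likelihood ratio and the posterior are
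$$L_{\mathbf n}(v)=\prod_a \ell_{a,n_a}(\langle x_a,v\rangle),\qquad \ell_{a,n}(u)=e^{uS_{a,n}-n\varphi_a(u)},\qquad \Pi_{\mathbf n}(B)=\frac{\int_B L_{\mathbf n}\pi}{\int L_{\mathbf n}\pi}.$$
Note that $L_{\mathbf n}$ is log-concave and $L_{\mathbf n}(0)=1$. If all $n_a\le T$, then $L_{\mathbf n}\le e^{\Lambda_T}$, where
$$\Lambda_T=\sum_a\max_{n\le T}\,\sup_u\,\log \ell_{a,n}(u).$$

Let $N_a(t)$ be the number of plays of $a$ in the first $t$ rounds, and let $L_t$ and $\Pi_t$ correspond to these counts. In round $t$ the algorithm draws $v_t\sim\Pi_{t-1}$, using randomization independent of all the $Y_{a,n}$. It plays an arm $A_t$ maximizing $\langle x_a,\theta_0+v_t\rangle$. The regret is
$$\mathrm{Reg}_T=\sum_a\Delta_a\,\mathsf EN_a(T).$$
Constants may depend on the problem and the prior, but not on the counts or the data.

### 2.2 Preliminary results

Our condition on the prior covers nondegenerate multivariate normal and $t$ distributions, Laplace priors, and finite mixtures of these.

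**Assumption 1.** The density $\pi$ is bounded away from zero on compact sets, and $\pi(v)\le C(1+\|v\|)^{-\gamma}$ for some $\gamma>d$.

It allows posterior probabilities to be read off the likelihood.

**Proposition 1.** *Suppose Assumption 1 holds.*

*(i) For each $\epsilon\in(0,1)$ there is a $C\ge 1$ such that $\Pi_{\mathbf n}(B)\le C(\sup_B L_{\mathbf n})^{1-\epsilon}$ for all $\mathbf n$ and all Borel sets $B$.*

*(ii) For all $r,R>0$ there is a $c>0$ such that, whenever $\|v'\|\le R$ and all $n_a\le T$,*
$$\Pi_{\mathbf n}(\|v-v'\|\le r)\ge c\,e^{-2\Lambda_T}\min\{1,L_{\mathbf n}(v')\}.$$

The next assumption limits the misspecification.

**Assumption 2.** For some $\alpha\in(d/\gamma,1]$, we have $\mathsf E\,(f_\eta/f_{\eta_a})^\alpha(Y_{a,1})\le 1$ for all $a$ and all $\eta$.

It gives $\mathsf E\,\ell_{a,n}(u)^\alpha\le1$ for all $a$, $n$ and $u$. It holds with $\alpha=1$ when the model is correct. For $\psi(\eta)=\eta^2/2$, it says that the noise is sub-Gaussian with variance proxy $1/\alpha$.

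**Lemma 1.** *Under Assumption 2, $\mathsf E\Lambda_T=O(\log\log T)$.*

Proposition 1 and Lemma 1 are proved in Appendix A. Our cells come from the following version of the conformal decomposition of Rockafellar (1969).

**Lemma 2.** *There are finitely many bases $(r_1,\dots,r_d)$ of unit vectors whose cones $\{\sum_j\beta_jr_j:\beta_j\ge0\}$ cover $\mathbb R^d$, and such that no $\langle x_a,\cdot\rangle$ takes both signs on one cone.*

*Proof.* The hyperplanes orthogonal to the nonzero $x_a$ divide $\mathbb R^d$ into finitely many closed polyhedral cones of full dimension. Each has finitely many generators. By Carathéodory's theorem, each of its points is a nonnegative combination of linearly independent generators. These can be completed to a basis with further generators of the same cone. ∎

The following bound on the posterior odds is our main tool for expected regret.

**Proposition 2.** *Suppose Assumptions 1 and 2 hold. Fix an arm $b$ and $\rho,r>0$, and set*
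$$Z_{b,n}=\sup_{\mathbf n:\,n_b=n}\ \frac{\Pi_{\mathbf n}(|\langle x_b,v\rangle|>\rho)}{\Pi_{\mathbf n}(\|v\|\le r)} .$$
*Then $\mathsf EZ_{b,n}^\alpha\le Ce^{-\alpha\delta n}$ for some $C,\delta>0$ and all $n\ge0$.*

*Proof.* Since $y\mapsto y^\alpha$ is subadditive, we may restrict the set in the numerator to one cone of Lemma 2. Choose $s>0$ with $2sd\le r$ and $2sd\|x_b\|\le\rho$. For $F\subseteq\{1,\dots,d\}$ and $k\in\{1,2,\dots\}^F$, define
$$C_F=\Big\{\sum_j\beta_jr_j:\ \beta_j\in[s,2s)\text{ for }j\in F,\ \beta_j\in[0,2s)\text{ for }j\notin F\Big\},\qquad \tau_k=s\sum_{j\in F}k_jr_j .$$
Each $C_F$ lies in $\{\|v\|\le r\}$, and the convex cells $C_F+\tau_k$ partition the cone.

Let $\mathcal A_F$ be the set of arms with $\langle x_a,r_j\rangle\ne0$ for some $j\in F$. If $b\notin\mathcal A_F$, then $|\langle x_b,v\rangle|\le\rho$ on $C_F+\tau_k$. So only sets $F$ with $b\in\mathcal A_F$ contribute.

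Fix such an $F$, and take $v\in C_F$. If $a\notin\mathcal A_F$, then $\langle x_a,\tau_k\rangle=0$, and arm $a$ contributes the same factor to $L_{\mathbf n}(v+\tau_k)$ and to $L_{\mathbf n}(v)$.

If $a\in\mathcal A_F$, then $u=\langle x_a,v\rangle$ and $h=\langle x_a,\tau_k\rangle$ have the same sign. Both have modulus at least $c$, where $c$ is $s$ times the smallest nonzero value of $|\langle x_a,r_j\rangle|$ over all $a$ and $j$. By convexity, $\varphi_a(u+h)-\varphi_a(u)-\varphi_a(h)$ is nondecreasing in $|u|$ and in $|h|$. It is therefore at least
$$\delta:=\min_{a,\pm}\{\varphi_a(\pm2c)-2\varphi_a(\pm c)\}>0 .$$
Writing $W_{a,k,n}=e^{-\delta n}\ell_{a,n}(\langle x_a,\tau_k\rangle)$, we obtain
$$L_{\mathbf n}(v+\tau_k)\le L_{\mathbf n}(v)\prod_{a\in\mathcal A_F}W_{a,k,n_a},\qquad \mathsf EW_{a,k,n}^\alpha\le e^{-\alpha\delta n}.$$

The product does not depend on $v$. Let $\pi_{F,k}$ be the supremum of $\pi$ on $C_F+\tau_k$. Integrating over $v\in C_F$, where $\pi$ is bounded below, gives
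$$\frac{\Pi_{\mathbf n}(C_F+\tau_k)}{\Pi_{\mathbf n}(\|v\|\le r)}\le C\,\pi_{F,k}\prod_{a\in\mathcal A_F}W_{a,k,n_a}.$$
By subadditivity, the contribution of this cone to $Z_{b,n}^\alpha$ is at most
$$C^\alpha\sum_{F:\,b\in\mathcal A_F}\ \sum_k\pi_{F,k}^\alpha\,W_{b,k,n}^\alpha\prod_{a\in\mathcal A_F\setminus\{b\}}\ \sum_{n'\ge0}W_{a,k,n'}^\alpha .$$
Different arms are independent, so its expectation is at most $C'e^{-\alpha\delta n}\sum_{F,k}\pi_{F,k}^\alpha$. Since the $r_j$ form a basis, $\pi_{F,k}=O(\|k\|^{-\gamma})$. The last sum is finite because $\gamma\alpha>d$. ∎

## 3 Regret with a general exponential family

Let $\eta^*=\max_b\eta_b$. For $a\notin O$, let $K_a=\varphi_a(\eta^*-\eta_a)$. This is the Kullback–Leibler divergence $K(f_{\eta_a},f_{\eta^*})$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. For every $a\notin O$ and $\kappa\in(0,K_a)$, there are random variables $\zeta_T\ge0$ with*
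$$N_a(T)\le\frac{\log T}{\kappa}+\zeta_T,\qquad \mathsf E\zeta_T=O(T^{1-\alpha}+\log\log T). \tag{1}$$
*Hence $\mathrm{Reg}_T=O(T^{1-\alpha})$ if $\alpha<1$. If $\alpha=1$, then*
$$\limsup_{T\to\infty}\frac{\mathrm{Reg}_T}{\log T}\le\sum_{a\notin O}\frac{\Delta_a}{K_a}.$$

*Proof.* Choose $r>0$ so that $\|v_t\|\le r$ forces $A_t\in O$. Take a small $\rho>0$, put $D=\eta^*-\eta_a-\rho$, and let
$$B=\{v:|\langle x_b,v\rangle|>\rho\text{ for all }b\in O\},\qquad H=\{v:\langle x_a,v\rangle\ge D\}.$$
If $A_t=a$, then $v_t\in B\cup H$.

We charge the draws in $B$ to plays of optimal arms, following Agrawal and Goyal (2017). Condition on the whole array $\mathcal Y$ of rewards. Given $\mathcal Y$ and the past, $v_t$ still has law $\Pi_{t-1}$, and
$$\Pi_{t-1}(B)\le\min_{b\in O}Z_{b,N_b(t-1)}\;\Pi_{t-1}(\|v\|\le r)\le\sum_{b\in O}Z_{b,N_b(t-1)}\,\mathsf P(A_t=b\mid\text{past},\mathcal Y).$$
Each value of $N_b(t-1)$ occurs at most once among the rounds with $A_t=b$. So, given $\mathcal Y$, the expected number of draws in $B$ is at most $Z=\sum_{b\in O}\sum_nZ_{b,n}$. Proposition 2 gives $\mathsf EZ^\alpha<\infty$. The expected number of such draws up to round $T$ is therefore at most
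$$\mathsf E\min(Z,T)\le T^{1-\alpha}\,\mathsf EZ^\alpha .$$

Now consider $H$. Let $t\le T$ and $n=N_a(t-1)$. From $\log\ell_{a,n}(\rho)\le\Lambda_T$ we see that, if $n\ge\Lambda_T/\rho^2$, then
$$S_{a,n}\le n\omega,\qquad\text{where }\omega=\rho+\varphi_a(\rho)/\rho .$$
As $\rho\downarrow0$ we have $\omega\to0$, so we may assume $\omega D<\varphi_a(D)$. For $u\ge D$, convexity gives $\varphi_a(u)\ge u\varphi_a(D)/D$, and hence
$$\log\ell_{a,n}(u)\le-n\{\varphi_a(D)-\omega D\}.$$
The other arms contribute at most $e^{\Lambda_T}$ to $L_{t-1}$. Proposition 1(i), with $\epsilon=\rho$, yields
$$\Pi_{t-1}(H)\le Ce^{\Lambda_T-n\kappa_\rho},\qquad \kappa_\rho=(1-\rho)\{\varphi_a(D)-\omega D\}.$$
Since $\kappa_\rho\to K_a$, we may assume $\kappa_\rho\ge\kappa$. Then $\Pi_{t-1}(H)\le1/T$ as soon as
$$n\ge n_T:=\frac{\log(CT)+\Lambda_T}{\kappa}+\frac{\Lambda_T}{\rho^2}.$$
At most $n_T+1$ plays of $a$ have $n<n_T$. The expected number of rounds $t\le T$ with $v_t\in H$ and $\Pi_{t-1}(H)\le1/T$ is at most one. Adding the three counts and applying Lemma 1 proves (1). ∎

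## 4 Exact regret with the normal likelihood

The constant in Theorem 1 ignores the information that arms give about one another. For the normal likelihood we can account for it exactly.

**Assumption 3.** $\psi(\eta)=\eta^2/2$, and each $Y_{a,1}$ has finite variance.

Let $\mathbb S$ be the span of $\{x_b:b\in O\}$, and let $m=d-\dim\mathbb S$. With a single, nonzero optimal arm, $m=d-1$. A bar denotes orthogonal projection onto $\mathbb S^\perp$. The vectors
$$z_a=\bar x_a/\Delta_a,\qquad a\notin O,$$
span $\mathbb S^\perp$.

Suppose $m\ge1$. For a probability vector $\xi=(\xi_a)_{a\notin O}$, regard $M(\xi)=\sum_a\xi_az_az_a^{\top}$ as an operator on $\mathbb S^\perp$. When it is invertible, put
$$g_a(\xi)=z_a^\top M(\xi)^{-1}z_a,\qquad G(\xi)=\max_{a\notin O}g_a(\xi).$$
Then $G(\xi)\ge\sum_a\xi_ag_a(\xi)=m$. Let $\Xi$ be the set of maximizers of $\det M(\xi)$, the $D$-optimal designs. It is compact and convex, and all its members have the same matrix $M^*$. By the theorem of Kiefer and Wolfowitz (1960), $\xi\in\Xi$ if and only if $G(\xi)=m$. Define
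$$\mathcal W=\big\{(2m\,\xi_a/\Delta_a^2)_{a\notin O}:\ \xi\in\Xi\big\},$$
and set $\mathcal W=\{0\}$ when $m=0$.

**Theorem 2.** *Suppose Assumptions 1 and 3 hold.*

*(i) Almost surely, the distance from $(N_a(T)/\log T)_{a\notin O}$ to $\mathcal W$ tends to zero. In particular,*
$$\frac1{\log T}\sum_{t\le T}\Delta_{A_t}^2\to2m .$$
*If $m=0$, there are almost surely only finitely many suboptimal plays.*

*(ii) If Assumption 2 also holds with $\alpha=1$, both limits hold in $L_1$. Every limit point of $\mathrm{Reg}_T/\log T$ then equals $\sum_aw_a\Delta_a$ for some $w\in\mathcal W$. If $\Xi=\{\xi\}$, then*
$$\lim_{T\to\infty}\frac{\mathrm{Reg}_T}{\log T}=2m\sum_{a\notin O}\frac{\xi_a}{\Delta_a}.$$

For the proof, put $\|v\|_t^2=\sum_aN_a(t)\langle x_a,v\rangle^2$ and, for $z\ne0$,
$$J_t(z)=\inf\{\tfrac12\|v\|_t^2:\ \langle z,v\rangle\ge1\}.$$
This is nondecreasing in $t$, and $J_t(cz)=J_t(z)/c^2$ for $c\neq0$. The next lemma, proved in Appendix A, relates $J_t(z)$ to how often the draws cross a hyperplane.

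**Lemma 3.** *Under Assumptions 1 and 3, the following hold almost surely for each fixed $z\ne0$.*

*(a) For each $\delta>0$, only finitely many $t$ satisfy both $\langle z,v_{t+1}\rangle\ge1$ and $J_t(z)\ge(1+\delta)\log t$.*

*(b) If $\#\{s\le t:\langle z,v_s\rangle>1\}=O(\log t)$, then $\liminf_t J_t(z)/\log t\ge1$.*

*Proof of Theorem 2.* Fix a sample path on which Lemma 3 holds for all nonzero rational multiples of the $x_a$ and the $z_a$. Below, $\rho$ denotes a positive rational, and the $O(\cdot)$ and $o(\cdot)$ terms may depend on the path.

*Step 1: the arm played is rarely overestimated.* For $x_a\ne0$ we have $J_t(x_a)\ge N_a(t)/2$. By Lemma 3(a), all late rounds with $A_{t+1}=a$ and $\langle x_a,v_{t+1}\rangle\ge\rho$ have $N_a(t)\le4\rho^{-2}\log t$. These rounds have distinct values of $N_a(t)$. Hence
$$\#\{s\le t:\langle x_{A_s},v_s\rangle\ge\rho\}=O(\log t). \tag{2}$$

*Step 2: the optimal arms are estimated precisely.* Let $b\in O$ with $x_b\ne0$. The choice of $A_s$ gives
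$$\langle x_{A_s},v_s\rangle\ge\langle x_b,v_s\rangle+\Delta_{A_s}. \tag{3}$$
By (2), Lemma 3(b) applies to $x_b/\rho$. Since $\rho$ is arbitrary,
$$J_t(x_b)/\log t\to\infty. \tag{4}$$
Lemma 3(a), applied to $\pm x_b/\rho$, now shows that $\langle x_b,v_t\rangle\to0$. Thus the projection of $v_t$ onto $\mathbb S$ tends to zero. By (2) and (3),
$$\sum_{a\notin O}N_a(t)=O(\log t). \tag{5}$$

*Step 3: which suboptimal arms are played.* For $a\notin O$ and $b\in O$, Step 2 gives
$$\langle x_a-x_b,\theta_0+v_t\rangle=\Delta_a\{\langle z_a,v_t\rangle-1\}+o(1).$$
So a late play of $a$ requires $\langle z_a,v_t\rangle\ge1-\rho$. In particular, arms with $z_a=0$ are played finitely often. This proves (i) when $m=0$, and we assume $m\ge1$ for the rest of (i).

Conversely, in a late round with $\langle z_a,v_t\rangle>1+\rho$, arm $a$ beats every optimal arm. By (5), there are $O(\log t)$ such rounds up to $t$. Apply Lemma 3 to $z_a/(1\pm\rho)$ and let $\rho\downarrow0$. For each $z_a\ne0$ we get
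$$J_t(z_a)\ge(1-o(1))\log t\ \text{ for all }t,\qquad J_t(z_a)\le(1+o(1))\log t\ \text{ when }A_{t+1}=a. \tag{6}$$

*Step 4: reduction to $\mathbb S^\perp$.* For $b\in O$ with $x_b\ne0$, we have $|\langle x_b,v\rangle|\le\|v\|_t/\sqrt{2J_t(x_b)}$. By (4), therefore,
$$\|v-\bar v\|\le o(1)\,\|v\|_t/\sqrt{\log t},$$
uniformly in $v$. Only suboptimal arms contribute to $\|\bar v\|_t$, so (5) and the triangle inequality give
$$\|\bar v\|_t\le\|v\|_t+O(\sqrt{\log t})\,\|v-\bar v\|\le(1+o(1))\|v\|_t .$$
Since $\langle z_a,v\rangle=\langle z_a,\bar v\rangle$, restricting the infimum in $J_t(z_a)$ to $\mathbb S^\perp$ changes it by a factor $1+o(1)$.

Put $Q_t=\sum_a\Delta_a^2N_a(t)$ and $\xi_{t,a}=\Delta_a^2N_a(t)/Q_t$. On $\mathbb S^\perp$ we have $\|v\|_t^2=Q_t\,v^\top M(\xi_t)v$. By (6), and because the $z_a$ span $\mathbb S^\perp$, this form is eventually positive definite. The restricted infimum then equals $Q_t/\{2g_a(\xi_t)\}$, and (6) becomes
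$$G(\xi_t)\le(1+o(1))\frac{Q_t}{2\log t}\quad\text{for all }t, \tag{7}$$
$$g_a(\xi_t)\ge(1-o(1))\frac{Q_t}{2\log t}\quad\text{when }A_{t+1}=a\notin O. \tag{8}$$
As $G\ge m$, (7) gives $Q_t\ge(2m-o(1))\log t$. Together with (5), it also shows that $G(\xi_t)$ is eventually bounded. Hence every late suboptimal play $a=A_{t+1}$ satisfies $g_a(\xi_t)=G(\xi_t)+o(1)$. Up to the error term, this is Wynn's rule.

*Step 5: convergence of the design.* The vector $\xi_t$ changes only at suboptimal plays. If $A_{t+1}=a\notin O$, then
$$M(\xi_{t+1})=(1-\lambda_t)M(\xi_t)+\lambda_tz_az_a^\top,\qquad\lambda_t=\Delta_a^2/Q_{t+1}.$$
At the $k$th suboptimal play, $\lambda_t$ is of exact order $1/k$. There are infinitely many such plays, so along them $\lambda_t\to0$ and $\sum\lambda_t=\infty$.

Let $e_t=\log\det M^*-\log\det M(\xi_t)\ge0$. Concavity of $\log\det$ gives
$$e_t\le\operatorname{tr}\{M(\xi_t)^{-1}M^*\}-m\le G(\xi_t)-m .$$
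The rank-one determinant formula gives
$$e_t-e_{t+1}=m\log(1-\lambda_t)+\log\Big(1+\frac{\lambda_t\,g_a(\xi_t)}{1-\lambda_t}\Big)=\lambda_t\{G(\xi_t)-m+o(1)\}.$$
Thus $e_{t+1}\le(1-\lambda_t)e_t+o(\lambda_t)$, and so $e_t\to0$. By compactness, $\xi_t$ approaches $\Xi$. It follows that $M(\xi_t)\to M^*$ and $G(\xi_t)\to m$.

Now (8) gives $Q_t\le(2m+o(1))\log t$ just before each suboptimal play. Since $Q_t$ moves only at these plays, and by bounded amounts, the bound holds for all $t$. Therefore $Q_t/\log t\to2m$. As $N_a(t)=Q_t\xi_{t,a}/\Delta_a^2$, this proves (i).

*Step 6: expectations.* If $\alpha=1$, then (1) bounds each $N_a(T)/\log T$, $a\notin O$, by a constant plus a nonnegative variable whose mean tends to zero. Bounded convergence then turns (i) into convergence in $L_1$. The statement about limit points follows because $\mathcal W$ is compact and convex. ∎

**Remark 1.** The set $\mathcal W$ is a single point for Lebesgue-almost every choice of the arms and $\theta_0$. Indeed, almost every choice has one optimal arm $b$, with $\langle x_b,\theta_0\rangle\ne0$. Given $x_b$ and $\theta_0$, the map $x_a\mapsto(\bar x_a,\Delta_a)$ is then an affine bijection. For $m\geq1$, substituting $w_a=Q\xi_a/\Delta_a^2$ shows that $\mathcal W$ is the set of maximizers, over $w\ge0$, of
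$$\log\det\sum_aw_a\bar x_a\bar x_a^\top-\sum_ac_aw_a,\qquad c_a=\Delta_a^2/2 .$$
For fixed $\bar x_a$, the maximum is a finite convex function of $c>0$, and $-w$ is a subgradient for each maximizer $w$. Convex functions are differentiable almost everywhere, so the claim follows by Fubini's theorem. For the exceptional problems, Theorem 2 determines the squared regret exactly, but may only confine the ordinary regret constant to an interval.

Call a policy *consistent* if its regret is $o(T^p)$ for every $p>0$ and every $\theta_0$. Let $\Delta_{\min}$ and $\Delta_{\max}$ be the smallest and largest positive gaps.

**Corollary 1.** *Suppose the rewards are $N(\langle x_a,\theta_0\rangle,1)$. At every $\theta_0$, every consistent policy satisfies*
$$\liminf_{T\to\infty}\frac1{\log T}\,\mathsf E\sum_{t\le T}\Delta_{A_t}^2\ge2m .$$
*Under Assumption 1, Thompson sampling is consistent and attains this bound. Its ordinary regret is at most $(2m/\Delta_{\min}+o(1))\log T$, while that of every consistent policy is at least $(2m/\Delta_{\max}-o(1))\log T$.*

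*Proof.* We use the standard change-of-measure bound (Graves and Lai, 1997; Garivier, Ménard and Stoltz, 2019). If a policy is consistent and no arm is optimal under both $\theta_0$ and $\theta_0+v$, then
$$\liminf_{T\to\infty}\frac{1}{2\log T}\sum_a\mathsf EN_a(T)\langle x_a,v\rangle^2\ge1 .$$
We may assume that $m\ge1$ and that the lower limit in the corollary is finite. Pass to a subsequence attaining it, along which $\mathsf EN_a(T)/\log T\to w_a$ for each $a\notin O$. Put $V=\sum_aw_a\Delta_a^2z_az_a^\top$.

If $v\in\mathbb S^\perp$ and $\langle z_a,v\rangle>1$, then $a$ beats all of $O$ under $\theta_0+v$, so $v^\top Vv\ge2$. By scaling, $v^\top Vv\ge2\langle z_a,v\rangle^2$ on $\mathbb S^\perp$. Hence $V$ is invertible there, and $z_a^\top V^{-1}z_a\le1/2$. It follows that
$$m=\operatorname{tr}(V^{-1}V)\le\tfrac12\sum_aw_a\Delta_a^2 .$$
The remaining claims follow from Theorem 2(ii) and $\Delta_a^2/\Delta_{\max}\le\Delta_a\le\Delta_a^2/\Delta_{\min}$. ∎

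The limiting information matrix is nonrandom. As in Lai and Wei (1982), this makes the usual confidence ellipsoids valid despite the adaptive sampling. The proof is in Appendix A.

**Corollary 2.** *Suppose Assumptions 1 and 3 hold, there is one optimal arm, and all rewards have variance $\sigma^2>0$. Let $V_T=\sum_{t\le T}x_{A_t}x_{A_t}^\top$, and let $\hat\theta_T$ be the least squares estimator. Then $(\hat\theta_T-\theta_0)^\top V_T(\hat\theta_T-\theta_0)/\sigma^2$ converges in law to $\chi^2_d$.*

## 5 Examples

### 5.1 Logistic bandits

Take $\psi(\eta)=\log(1+e^\eta)$, and let the rewards have any distributions on $[0,1]$ with means $\psi'(\eta_a)$. The inequality $e^{uy}\le1-y+ye^u$ gives Assumption 2 with $\alpha=1$. By Theorem 1, sampling from the logistic posterior has logarithmic regret at every $\theta_0$, for every prior satisfying Assumption 1.

### 5.2 The cube

Take standard normal noise, arms $\{-1,1\}^d$ with $d\ge2$, and $\theta_0=(c,\dots,c)$ with $c>0$. Then $m=d-1$. Let $\xi$ be uniform on the $d$ arms with one negative coordinate. Then $M(\xi)$ is $1/(dc^2)$ times the identity on $\mathbb S^\perp$, and an arm with $k$ negative coordinates has $g_a(\xi)=d/k-1$.

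So $\xi\in\Xi$, and every design in $\Xi$ is supported on the arms with $k=1$. These have gap $2c$. Although there are $2^d$ arms,
$$\mathrm{Reg}_T\sim\frac{d-1}{c}\log T .$$

### 5.3 An informative but costly arm

This is a version of the example of Lattimore and Szepesvári (2017). Take standard normal noise, $\theta_0=(1,0)$, and the arms $(1,0)$, $(0,1)$ and $(1-\epsilon,k\epsilon)$, where $k>1$ and $0<\epsilon<k^{-2}$.

Here $m=1$, $z_2=(0,1)$ and $z_3=(0,k)$. The $D$-optimal design sits on the third arm, so $\mathrm{Reg}_T\sim(2/\epsilon)\log T$. By their theorem, the best constant for a consistent policy is
$$\min\{w_2+\epsilon w_3:\ w_2+k^2\epsilon^2w_3\ge2k^2,\ w\geq0\}=2k^2,$$
which is attained by playing the second arm. As $k\downarrow1$, the ratio of the two constants tends to $1/\epsilon=\Delta_{\max}/\Delta_{\min}$. The comparison in Corollary 1 is therefore sharp.

## 6 An extension to contextual bandits

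Suppose $\mathcal A$ is partitioned into groups $\mathcal A_c$. In each round a context $c$ is drawn with probability $q_c>0$, independently of everything else, and the algorithm maximizes over $\mathcal A_c$. Define $\Delta_a$ and $K_a$ relative to the best arm in the group of $a$. Let $O_c$ be the set of optimal arms in $\mathcal A_c$, and put $O=\bigcup_cO_c$.

**Theorem 3.** *With these definitions, Theorems 1 and 2 hold as stated.*

*Proof.* The results of Section 2 do not depend on how arms are chosen.

In the proof of Theorem 1, for $a\in\mathcal A_c$, use $O_c$ in place of $O$ and count only rounds with context $c$. The conditional probability of such a round with $v_t\in B$ is $q_c\Pi_{t-1}(B)$. The conditional probability that $A_t\in O_c$ is at least $q_c\Pi_{t-1}(\|v\|\le r)$. The factor $q_c$ cancels, and the rest is unchanged.

Lemma 3(a) is unchanged. Lemma 3(b) remains true when only rounds with a given context $c$ are counted, since this multiplies the conditional probabilities in its proof by $q_c$. In Steps 2 and 3 of Theorem 2, compare arms within a group, and apply this form of (b) to that group's context. The other steps do not involve contexts. ∎

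The limiting allocation thus does not depend on the frequencies $q_c$. If the optimal arms span $\mathbb R^d$, then under Assumptions 1 and 3 the algorithm makes finitely many mistakes almost surely. Hao, Lattimore and Szepesvári (2020) obtain sublogarithmic regret under this spanning condition for a different algorithm.

## Appendix A: Supporting proofs

*Proof of Proposition 1.* Write $L=L_{\mathbf n}$, $I=\int_{\|v\|\le1}L(v)\,dv$ and $y=\sup_BL$. Let $U_0$ be the unit ball, and let $U_j=\{2^{j-1}<\|v\|\le2^j\}$ for $j\ge1$. Put $\lambda_j=\epsilon2^{-j}$.

Log-concavity and $L(0)=1$ give $L(\lambda_jv)\ge L(v)^{\lambda_j}$. So, for $v\in B\cap U_j$,
$$L(v)\le L(v)^{1-\lambda_j}L(\lambda_jv)\le\max(y,y^{1-\epsilon})\,L(\lambda_jv).$$
Also $\int_{U_j}L(\lambda_jv)\,dv\le\lambda_j^{-d}I$, and $\sup_{U_j}\pi=O(2^{-j\gamma})$. Since $\gamma>d$, summing over $j$ gives
$$\int_BL\pi\le C\max(y,y^{1-\epsilon})\,I. \tag{9}$$
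Because $\int L\pi\ge cI$, part (i) follows when $y\le1$. It is trivial when $y>1$.

For (ii), take $\lambda=\min\{1,r/(R+1)\}$. The map $h\mapsto(1-\lambda)v'+\lambda h$ sends the unit ball into $\{\|v-v'\|\le r\}$. Moreover,
$$L((1-\lambda)v'+\lambda h)\ge L(v')^{1-\lambda}L(h)^\lambda\ge\min\{1,L(v')\}\,e^{-\Lambda_T}L(h).$$
The numerator of the posterior probability is thus at least $c\,\min\{1,L(v')\}\,e^{-\Lambda_T}I$. By (9), the denominator is at most $Ce^{\Lambda_T}I$. ∎

*Proof of Lemma 1.* Fix $a$, $N\ge1$ and $y>0$. For $u>0$, let $E_u$ be the event that $\log\ell_{a,n}(u)>ny$ for some $n\ge N$. Since $\ell_{a,n}(u)^\alpha$ is a nonnegative supermartingale starting at one, $\mathsf P(E_u)\le e^{-\alpha Ny}$.

The event $E_u$ says that $\sup_{n\ge N}S_{a,n}/n>\{y+\varphi_a(u)\}/u$. These events are totally ordered by inclusion, so their union obeys the same bound. The same argument applies to $u<0$. Taking $y=w/(2N)$ gives
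$$\mathsf P\Big(\max_{N\le n<2N}\sup_u\log\ell_{a,n}(u)>w\Big)\le2e^{-\alpha w/2}.$$
Take a union bound over the at most $1+\log_2T$ dyadic blocks, and integrate the tail. ∎

*Proof of Lemma 3.* Under Assumption 3, $\sup_u\log\ell_{a,n}(u)=S_{a,n}^2/(2n)$ for $n\geq1$. By the law of the iterated logarithm, $\Lambda_t=O(\log\log t)$ almost surely. By the Cauchy–Schwarz inequality, for $\epsilon\in(0,1)$,
$$\big|\log L_t(v)+\tfrac12\|v\|_t^2\big|\le\sqrt{2\Lambda_t}\,\|v\|_t\le\tfrac\epsilon2\|v\|_t^2+\Lambda_t/\epsilon. \tag{10}$$

We first check that the infimum $J_t(z)$ is attained in a ball that does not depend on $t$. Given $v$ with $\langle z,v\rangle\ge1$, write $v=\sum_j\beta_jr_j$ in a cone of Lemma 2. Delete the terms with $\langle z,r_j\rangle\le0$, and then shrink the result until its inner product with $z$ is one. Neither step increases any $|\langle x_a,v\rangle|$. The remaining coefficients are at most $1/\langle z,r_j\rangle$. So there are uniformly bounded minimizers $v_t^*$.

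The ball of radius $\epsilon/(2\|z\|)$ about $(1+\epsilon)v_t^*$ lies in $\{\langle z,v\rangle>1\}$. Proposition 1 and (10) therefore give
$$c\,e^{-(2+1/\epsilon)\Lambda_t-(1+\epsilon)^3J_t(z)}\le\Pi_t(\langle z,v\rangle>1)\le\Pi_t(\langle z,v\rangle\ge1)\le C\,e^{\Lambda_t/\epsilon-(1-\epsilon)^2J_t(z)}.$$
Hence, almost surely, for every $\epsilon\in(0,1)$ and all large $t$,
$$t^{-\epsilon}e^{-(1+\epsilon)J_t(z)}\le\Pi_t(\langle z,v\rangle>1)\le\Pi_t(\langle z,v\rangle\ge1)\le t^{\epsilon}e^{-(1-\epsilon)J_t(z)}. \tag{11}$$

We now use Lévy's extension of the Borel–Cantelli lemmas (Williams, 1991, Section 12.15). It concerns adapted events and their conditional probabilities given the past. Almost surely, only finitely many of the events occur if these probabilities are summable. Otherwise the number that have occurred is asymptotic to the sum of the probabilities.

By (11), the event in (a) eventually has conditional probability at most $t^{\epsilon-(1-\epsilon)(1+\delta)}$. This is summable for small $\epsilon$, which proves (a).

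Under the hypothesis of (b), Lévy's result gives $\sum_{s\le t}\Pi_s(\langle z,v\rangle>1)=O(\log t)$. Since $J_s(z)$ is nondecreasing, (11) shows that the terms with $t/2\le s\le t$ sum to at least
$$\tfrac12\,t^{1-\epsilon}e^{-(1+\epsilon)J_t(z)}.$$
So $\liminf J_t(z)/\log t\ge(1-\epsilon)/(1+\epsilon)$. Let $\epsilon\downarrow0$. ∎

*Proof of Corollary 2.* Let $b$ be the optimal arm. Extend $M^*$ by zero on $\mathbb S$, and put
$$D_T=Tx_bx_b^\top+2m\,M^*\log T,$$
omitting the second term if $m=0$. Theorem 2 gives, almost surely, $N_b(T)/T\to1$, $N_a(T)=O(\log T)$ for $a\ne b$, and
$$\frac1{\log T}\sum_{a\ne b}N_a(T)\,\bar x_a\bar x_a^\top\to2mM^* .$$
Since $D_T^{-1/2}x_a=D_T^{-1/2}\bar x_a+O(T^{-1/2})$, it follows that $D_T^{-1/2}V_TD_T^{-1/2}$ tends to the identity.

Let $\varepsilon_t$ be the centered reward in round $t$, and put $X_T=\sum_{t\le T}x_{A_t}\varepsilon_t$. Lindeberg's condition holds because $\max_a\|D_T^{-1/2}x_a\|\to0$ and there are finitely many noise laws, each with finite variance. By the martingale central limit theorem, $D_T^{-1/2}X_T\to N(0,\sigma^2I_d)$ in law. The statistic in the corollary equals $X_T^\top V_T^{-1}X_T/\sigma^2$, and the result follows. ∎

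## Appendix B: Illustrating the need for the moment assumption

Fan and Glynn (2021) show that understating the noise variance can make the expected regret of an optimized bandit algorithm polynomial. The same happens here. Thus Theorem 2(ii) needs $\alpha=1$, and the exponent $1-\alpha$ in Theorem 1 cannot be lowered.

**Example.** Take the arms $(1,0)$ and $(0,1)$, the parameter $\theta_0=(1,0)$, and the normal likelihood with unit variance. Let the true noise be $N(0,1/\alpha)$ with $\alpha<1$, and let the prior on $\theta$ be $N(0,\tau^2I_2)$. Assumptions 1, 2 and 3 hold. Put $s=\tau^2/(1+\tau^2)$.

A draw of $\theta_2$ from the posterior based on the first $n$ rewards of arm 2 is marginally normal, with mean zero and variance $O(1/(n+1))$. So there is an $R$ such that the probabilities of these draws being at most $-R$ sum, over $n\ge0$, to at most $1/4$.

With probability $1/2$, arm 1 is played first. Its reward $Y$ is at most $-\{R+\sqrt{2s\log(4T)}\}/s$ with probability $T^{-\alpha/s-o(1)}$. On this event the posterior of $\theta_1$, which is $N(sY,s)$, gives mass at most $1/(4T)$ to $(-R,\infty)$. Until arm 1 is played again, arm 2 gains one observation per round. By a union bound, arm 1 is not played again by round $T$ with conditional probability at least $1/2$. Therefore
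$$\mathrm{Reg}_T\ge T^{1-\alpha/s-o(1)},$$
and the exponent approaches $1-\alpha$ as $\tau\to\infty$. Nevertheless, Theorem 2(i) shows that $N_2(T)\sim2\log T$ almost surely.
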